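\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\br}[1]{\overline{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MS}{\mathbb{S}}
\newcommand{\MSL}{{\mathbb{S}l}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Quadratic units and the Morava stabilizer group]
{Quadratic units and the density of isogenies in the Morava stabilizer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a supersingular elliptic curve over $\br{\FF}_p$, and let $\Gamma$
be its group of quasi-endomorphisms with denominator and degree a power of
$\ell$. Behrens and Lawson proved that, for suitable $\ell$, the closure of
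$\Gamma$ is the Morava stabilizer group $\MS_2$ if $p$ is odd, and a subgroup
of index $2$ if $p=2$. We give a short proof which treats all primes alike.
It removes unwanted denominators one prime at a time, using two units from
imaginary quadratic fields and a limit of $2\times 2$ matrices. It does not
use group cohomology, the connectedness of isogeny graphs, or the strong
approximation theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a prime and $C$ a supersingular elliptic curve over $\br{\FF}_p$.
Put $\OO=\End(C)$ and $D=\OO\otimes\QQ$. Then $\OO$ is a maximal order in
$D$, which is the rational quaternion algebra ramified exactly at $p$ and
$\infty$, and the degree is the reduced norm $N$ \cite{Deuring},
\cite[Ch.~42]{Voight}. For a prime $q$, write $\OO_q=\OO\otimes\ZZ_q$ and
$D_q=D\otimes\QQ_q$. A theorem of Tate \cite{WM} identifies $\OO_p$ with the
endomorphism ring of the formal group of $C$, which has height $2$. The second
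Morava stabilizer group is therefore $\MS_2=\OO_p^\times$. The norm maps it
onto $\ZZ_p^\times$, and we write $\MSL_2$ for the kernel.

Let $\ell\ge 2$ be an integer prime to $p$, possibly composite, and consider
the group
$$ \Gamma=\{x\in\OO[1/\ell] \: : \: N(x)\in\ell^\ZZ\}\subset\MS_2. $$
Our aim is a simple proof of the following result.

\begin{thm}[Behrens--Lawson {\cite[Thm.~0.1]{BL}}]\label{thm:main}
If $p$ is odd and $\ell$ topologically generates $\ZZ_p^\times$, then the
closure of $\Gamma$ is $\MS_2$. If $p=2$ and $\ell$ topologically generates
$\ZZ_2^\times/\{\pm1\}$, then the closure of $\Gamma$ is the index $2$ subgroup
$$ \widetilde{\MS}_2=\{x\in\MS_2 \: : \: N(x)\equiv 1 \text{ or } \ell \pmod 8\}. $$
\end{thm}

We obtain it by approximating with the norm held fixed. The next two
statements do not require $\ell$ to be a generator.

\begin{thm}\label{thm:fiber}
Let $a\in\MS_2$ have norm $\ell^n$, where $n\in\ZZ$. For every $k\ge1$ there
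is an element $x\in\Gamma$ with $N(x)=\ell^n$ and $x\equiv a \pmod{p^k\OO_p}$.
\end{thm}

The case $n=0$ gives the norm $1$ results of \cite{BL}. Let $\MSL_2^0$ be the
kernel of the reduction map $\MSL_2\to\FF_{p^2}^\times$.

\begin{cor}\label{cor:one}
The groups $\Gamma^1=\Gamma\cap\MSL_2$ and $\Lambda=\Gamma\cap\MSL_2^0$ are
dense in $\MSL_2$ and $\MSL_2^0$, respectively.
\end{cor}

Theorem~\ref{thm:main} matters in homotopy theory because, up to Galois
descent, the $K(2)$-local sphere is the homotopy fixed point spectrum of
$\MS_2$ acting on Morava $E$-theory. For prime $\ell$, Behrens \cite{Behrens}
showed that the corresponding spectrum for $\Gamma$ has a short resolution by
spectra of topological modular forms. Density is the reason to expect the two
to be closely related.

The proof in \cite{BL} follows Gorbounov, Mahowald, and Symonds \cite{GMS} in
testing density on the Frattini quotient of $\MSL_2^0$. This needs a
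cohomology computation, and a separate argument at $p=2$. Generators are found
in various maximal orders of $D$. They are moved into $\OO[1/\ell]$ using
Deuring's correspondence and the existence of isogenies of degree $\ell^k$,
for all large $k$, between any two supersingular curves
\cite[Cor.~77]{Kohel}. Even the connectedness of the isogeny graph is usually
deduced from representation theorems for quaternary forms, from modular forms,
or from strong approximation; see \cite[\S8.1]{JZ}.

One can instead quote the strong approximation theorem of Eichler and Kneser
\cite{Kneser}, which contains Corollary~\ref{cor:one}. Naumann's extension of
Theorem~\ref{thm:main} to higher heights \cite{Naumann} also rests on strong
approximation. The work then lies in the proof of that theorem. The usual
quaternionic proof \cite[III.4]{Vigneras}, \cite[Ch.~28]{Voight} constructs
elements of prescribed trace by a local--global principle, and controls their
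conjugates through the compactness of an adelic quotient of $D^\times$.
Platonov's proof \cite{Platonov}, \cite[\S7.4]{PR} uses $p$-adic Lie theory to
show that a closure is open, and reduction theory to show that it has finite
index.

None of these steps is needed here. An element of $\MSL_2$ is easily
approximated by a norm $1$ element of $D$, and the problem is to remove each
prime $q\nmid\ell$ from the denominator. We do this with an $\ell$-unit and a
$q$-unit from two different quadratic subfields of $D$. Both are $p$-adically
close to $1$, and a direct matrix calculation shows that together they
generate a dense subgroup of $SL_2(\QQ_q)$. Beyond the basic structure of
$\OO$, the only arithmetic input to Corollary~\ref{cor:one} is the finiteness
of the class number of an imaginary quadratic field. Odd powers of $\ell$ also
require one rational quaternion of that norm, with no condition on its
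denominator, and Meyer's theorem provides it.

Several of the ideas are borrowed. The plan of working at the split primes,
and reaching $p$ by weak approximation, is that of \cite[\S7.4]{PR}. The
construction of the units is classical. Proposition~\ref{prop:SL} is a form of
the known fact that a Zariski dense subgroup of $SL_2(\QQ_q)$ is discrete,
bounded, or dense. That fact is normally derived from Cartan's closed subgroup
theorem and a theorem of Tits (see \cite{CS}, \cite{Prasad}). We use instead a
device familiar from homogeneous dynamics, which is to conjugate small
elements until they approach a unipotent one. Our contribution is the
observation that two quadratic units suffice for this device, so that it
replaces both the Lie theory and the reduction theory.

Section~\ref{sec:units} constructs the units. Section~\ref{sec:density} gives
the density criterion in $SL_2(\QQ_q)$ and applies it to them. The three
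results above are proved in Section~\ref{sec:proofs}.

\section{Endomorphism rings and quadratic units}\label{sec:units}

We use the following standard properties of $D$ and $\OO$ (see \cite{Voight}).
\begin{enumerate}
\item Both $D$ and $D_p$ are division algebras. The standard involution
$x\mapsto\br{x}$ preserves $\OO$, and $N(x)=x\br{x}$ is a positive definite
quadratic form on $D$.
\item If $\alpha\in D$ is not rational, then $\QQ(\alpha)$ is an imaginary
quadratic field, and it is the centralizer of $\alpha$ in $D$.
\item For each prime $q\ne p$ there is an isomorphism $\OO_q\cong M_2(\ZZ_q)$,
under which $N$ is the determinant. We fix one, and so regard $D$ as a subring
of $M_2(\QQ_q)$.
\end{enumerate}

Fix an integer $k\ge1$. For a positive integer $m$ prime to $p$, set
$$ \Delta(m)=\{x\in 1+p^k\OO[1/m] \: : \: N(x)=1\}. $$
This is a group, in which the inverse of $x$ is $\br{x}$.

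\begin{lem}\label{lem:unit}
Let $q\ne p$ be a prime, and let $L$ be $\QQ$ or a quadratic subfield of $D$.
There is an element $y\in\Delta(q)$ such that
\begin{itemize}
\item $y$ has eigenvalues $\lambda,\lambda^{-1}\in\QQ_q$ with $|\lambda|_q>1$, and
\item no positive power of $y$ lies in $L$.
\end{itemize}
\end{lem}

\begin{proof}
The elements of $\OO$ which reduce to $\diag(1,0)$ in $\OO/q\OO=M_2(\FF_q)$
form a coset of a lattice of rank $4$. One of them, say $\alpha$, therefore
lies outside $L$. Its characteristic polynomial is $X(X-1)$ modulo $q$, and so
has two roots in $\QQ_q$ by Hensel's lemma. Thus $q$ splits in the quadratic
field $K=\QQ(\alpha)$. In the ring of integers $R$ of $K$, write
$qR=\fq\br{\fq}$ with $\fq\ne\br{\fq}$.

The class group of $K$ is finite, so $\fq^h=\pi R$ for some $h\ge1$ and
$\pi\in R$. Then $\br{\pi}/\pi=\br{\pi}^2/q^h$ is a unit of $R[1/q]$ of norm
$1$. Choose an integer $f\ge1$ with $fR\subset\OO$. As the ring
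$R[1/q]/(fp^k)$ is finite, there is an $e\ge1$ with
$$ y=(\br{\pi}/\pi)^e\in 1+fp^kR[1/q]\subset 1+p^k\OO[1/q]. $$
Hence $y\in\Delta(q)$. Its eigenvalues are the images of $y$ and $\br{y}$ in
the completion $K_\fq=\QQ_q$, and these have valuations $-eh$ and $eh$. Each
positive power of $y$ therefore has distinct eigenvalues and is not rational.
It consequently generates $K$, which is not contained in $L$.
\end{proof}

\section{A matrix criterion for density}\label{sec:density}

\begin{prop}\label{prop:SL}
Let $G$ be a closed subgroup of $SL_2(\QQ_q)$. Suppose that $G$ contains
$y=\diag(\lambda,\lambda^{-1})$ with $|\lambda|_q>1$, and a sequence
$$ g_i=\begin{pmatrix} a_i & b_i\\ c_i & d_i\end{pmatrix}\longrightarrow 1 $$
with $b_ic_i\ne0$ for all $i$. Then $G=SL_2(\QQ_q)$.
\end{prop}

\begin{proof}
Choose integers $j_i$ so that $\lambda^{2j_i}b_i$ lies in the compact set
$\{t \: : \: 1\le|t|_q\le|\lambda|_q^2\}$. Since $b_i\to0$, we have
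$j_i\to+\infty$. A subsequence of the elements
$$ y^{j_i}g_iy^{-j_i}=
\begin{pmatrix} a_i & \lambda^{2j_i}b_i\\ \lambda^{-2j_i}c_i & d_i\end{pmatrix} $$
of $G$ therefore converges to
$\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ for some $b\ne0$.

The set of $t$ with
$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)\in G$ is a closed
additive subgroup of $\QQ_q$, so it contains $b\ZZ_q$. Conjugation by $y$
shows that it is stable under multiplication by $\lambda^2$. Hence it is all
of $\QQ_q$. The same argument, with $y^{-1}$ and $c_i$ in place of $y$ and
$b_i$, shows that $G$ contains every matrix
$\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$. These two
families of elementary matrices generate $SL_2(\QQ_q)$.
\end{proof}

\begin{cor}\label{cor:dense}
For every prime $q\nmid p\ell$, the group $\Delta(q\ell)$ is dense in
$SL_2(\QQ_q)$.
\end{cor}

\begin{proof}
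Apply Lemma~\ref{lem:unit} to a prime factor of $\ell$, with $L=\QQ$. This
gives $\gamma\in\Delta(\ell)$ with no rational positive power, so every
positive power of $\gamma$ has centralizer $\QQ(\gamma)$. Apply the lemma
again to $q$, with $L=\QQ(\gamma)$. The resulting element $y\in\Delta(q)$
commutes with no positive power of $\gamma$.

Since $q\nmid\ell$, the element $\gamma$ lies in the profinite group
$SL_2(\ZZ_q)$, and so $g_i=\gamma^{i!}$ tends to $1$. Pass to a basis of
$\QQ_q^2$ in which $y=\diag(\lambda,\lambda^{-1})$ with $|\lambda|_q>1$, and
let $b_i,c_i$ be the off-diagonal entries of $g_i$ in this basis. As
$yg_i-g_iy$ is a nonzero element of the division algebra $D$, we have
$$ 0\ne N(yg_i-g_iy)=
\det\begin{pmatrix}0&(\lambda-\lambda^{-1})b_i\\
(\lambda^{-1}-\lambda)c_i&0\end{pmatrix}
=(\lambda-\lambda^{-1})^2b_ic_i. $$
Both $\gamma$ and $y$ belong to $\Delta(q\ell)$, so Proposition~\ref{prop:SL}
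applies to its closure.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}, Theorem~\ref{thm:fiber}, and
Corollary~\ref{cor:one}}\label{sec:proofs}

The following classical case of the Hasse--Minkowski theorem is used once.

\begin{thm}[Meyer; see {\cite[Ch.~IV, \S3.2]{Serre}}]\label{thm:Meyer}
An indefinite nondegenerate quadratic form over $\QQ$ in at least five
variables has a nontrivial rational zero.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
Let $X$ be the set of $x\in D$ with $N(x)=\ell^n$ and $x\in a+p^k\OO_p$. We
must find an element of $X$ in $\OO[1/\ell]$.

We first check that $X$ is nonempty. There is an element $w\in D$ of norm
$\ell^n$. For even $n$, take $w=\ell^{n/2}$. For odd $n$,
Theorem~\ref{thm:Meyer} gives a nontrivial zero $(v,t)\in D\oplus\QQ$ of
$N(v)-\ell^nt^2$; here $t\ne0$ because $N$ is definite, and we take $w=v/t$.
Changing the sign of $w$ if necessary, we may assume that the norm $1$ element
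$u=aw^{-1}$ of $D_p$ is not $-1$. As in Hilbert's Theorem~90, the nonzero
element $b=1+u$ satisfies $u\br{b}=b$, so that
$$ a=b\,\br{b}^{-1}w. $$
Now $D$ is dense in $D_p$. If $c\in D^\times$ is close enough to $b$, then
$c\,\br{c}^{-1}w$ lies in $a+p^k\OO_p$. Its norm is $\ell^n$, so it lies in $X$.

For $x\in X$, let $B(x)$ be the set of primes $q\nmid\ell$ with
$x\notin\OO_q$. This set is finite and does not contain $p$. Choose $x\in X$
for which $B(x)$ has the fewest elements, and suppose that $q\in B(x)$. The set
$$ \{z\in SL_2(\QQ_q) \: : \: zx\in M_2(\ZZ_q)\} $$
is open, and it is nonempty because it contains $\diag(\ell^n,1)\,x^{-1}$. By
Corollary~\ref{cor:dense} it contains some $z\in\Delta(q\ell)$. Since $N(z)=1$
and $z\in1+p^k\OO_p$, we have $zx\in X$. Moreover $zx\in\OO_q$, and
$z\in\OO_r$ for every prime $r\nmid q\ell$. It follows that
$$ B(zx)\subseteq B(x)\setminus\{q\}, $$
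contrary to the choice of $x$. Thus $B(x)$ is empty, which means that
$x\in\OO[1/\ell]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
The case $n=0$ of Theorem~\ref{thm:fiber} says that $\Gamma^1$ is dense in
$\MSL_2$. Its intersection $\Lambda$ with the open subgroup $\MSL_2^0$ is then
dense in that subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be the closure of $\Gamma$ in $\MS_2$, and let $U$ be the closure of
$\ell^\ZZ$ in $\ZZ_p^\times$. By Theorem~\ref{thm:fiber}, the compact group
$H$ contains $\MSL_2$ and an element of norm $\ell$. Since also
$N(H)\subseteq U$, we get $N(H)=U$ and
$$ H=\{x\in\MS_2 \: : \: N(x)\in U\}. $$
For odd $p$, the hypothesis is that $U=\ZZ_p^\times$, so $H=\MS_2$. For $p=2$,
the hypothesis forces $\ell\equiv\pm3\pmod 8$. Then $\ell^2\equiv9\pmod{16}$,
so $\ell^2$ topologically generates $1+8\ZZ_2$. Hence
$U=(1+8\ZZ_2)\cup\ell(1+8\ZZ_2)$, which has index $2$ in $\ZZ_2^\times$, and
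$H=\widetilde{\MS}_2$.
\end{proof}

\end{document}
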